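# Exact decay rate and fluctuations of intensity inside a three-dimensional Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading exponential order, the average intensity and all its higher moments inside a thick three-dimensional slab in the localized phase of the Anderson model. Beyond the middle of the slab the average intensity is exponentially small, with a rate given by a Legendre transform of the decay rates of fractional moments of transmission. The formula differs from its one-dimensional counterpart because atypically opaque samples are superexponentially rare in three dimensions. As a consequence, the error-function profile of the supersymmetric local diffusion theory, taken with the true localization length, fails throughout the localized phase. At strong disorder we evaluate the rate explicitly and find that neither this theory nor the self-consistent one reproduces it for any value of the fit parameter. The proofs use no diffusion or scaling hypothesis.

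---

The energy that a wave stores at a given depth of an opaque sample governs absorption, gain and nonlinear response at that depth. For weak disorder it follows from the diffusion equation. Three-dimensional (3D) Anderson localization, reported for ultrasound [1] and for electromagnetic waves [2], is usually described by keeping this equation and letting the diffusivity depend on position. The dependence is taken either from the self-consistent (SC) theory [3] or from the supersymmetric (SUSY) theory of quasi-one-dimensional waveguides [4]. Neither procedure is controlled in 3D.

In one dimension (1D) and in waveguides, localization turns the linear profile of the average intensity $\langle I(z)\rangle$ into a step at the middle of the sample [5,6]. Skipetrov and Sokolov found such a step in simulations of 3D slabs and derived a formula for it from each theory [7]. For a slab of thickness $L$ much larger than the localization length $\xi$, and for $x=z/L>1/2$, their formulas behave as $e^{-L\Phi(x)}$ with

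$$\Phi_{\rm SC}(x)=\frac{2x-1}{\xi},\qquad \Phi_{\rm SUSY}(x)=\frac{(2x-1)^2}{2\xi}.\tag{1}$$

Their fits favored the SUSY theory. De Roeck *et al.* explained the step in chains by a competition between the couplings of a localized mode to the two ends [8]. Gullans and Huse combined this picture with an analogy to directed polymers and argued that the step is narrower in 3D than in 1D [9]. To our knowledge, no formula for the 3D profile has been derived from a microscopic model without uncontrolled approximations.

In this Letter we derive the exact rate $\Phi(x)$ for the 3D Anderson model, together with the rates of all higher moments of intensity. The main step is to prove that a wide slab is atypically opaque only with superexponentially small probability. The analogous property is known in first-passage percolation [10,11]. Percolation methods have also been applied to Green's functions below the spectrum, where all paths contribute with the same sign [12,13]. Inside the spectrum one must also exclude destructive interference, and we do this by counting transmission channels. Complete proofs are given in the Supplemental Material.

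We consider the Hamiltonian $H=A+V$ on $L$ layers of the cubic lattice. Each layer is an $R\times R$ square with periodic boundary conditions, and $2L\le R\le L^{3/2}$. The operator $A$ is the nearest-neighbor hopping of unit amplitude. The potentials $V_u$ are independent and uniform in $[-W/2,W/2]$. Every site of the two faces is attached to a single-mode lead with self-energy $-i$, so that the Green's function at energy $E$ is

$$G=(E-H+i\Pi_1+i\Pi_L)^{-1},\tag{2}$$

where $\Pi_j$ projects on layer $j$. The leads of the first face are fed with equal powers and mutually incoherent phases. This is equivalent to averaging over the transverse wave vector of an incident plane wave. The intensity at a site $o$ of layer $z$ is then

$$I(z)=\sum_{u\in{\rm layer}\,1}|G(o,u)|^2 .\tag{3}$$

The total transmission is $T=4R^{-2}\sum|G(u,v)|^2$, with $u$ in the first layer and $v$ in the last one. Brackets denote averages over disorder.

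The wave $\psi=G(\cdot,o)/G(o,o)$ does not depend on $V_o$. Neither do its escape rates $\Gamma_1$ and $\Gamma_2$, defined as the sums of $|\psi|^2$ over the first and last layers. Flux conservation gives

$$G(o,o)=\frac1{V_*-V_o+i\Gamma},\qquad I(z)=\frac{\Gamma_1}{(V_o-V_*)^2+\Gamma^2},\tag{4}$$

where $\Gamma=\Gamma_1+\Gamma_2$ and the real number $V_*$ is also independent of $V_o$.

We say that $(E,W)$ belongs to the localized phase if two conditions hold.

(A) The Green's function of an isolated cube $B$ of radius $m$ obeys $\langle|G_B(u,w)|^{1/2}\rangle\le Ce^{-cm}$, where $u$ is the center of the cube and $w$ is on its surface.

(B) The density of states is nonzero, in the sense that $\rho=W^{-1}\,{\rm Prob}(|V_*|<W/2)>0$ in the infinite medium [14].

Condition (A) is equivalent to the standard criterion of localization [15], the exponential decay of fractional moments of the Green's function on the infinite lattice (Theorems 1.2 and 1.3 of Ref. [16]). Both conditions hold, for example, at $E=0$ and $W>288$, but the following theorem does not require large $W$.

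**Theorem.** *In the localized phase the limits*

$$\frac1\xi=-\lim_{L\to\infty}\frac{\langle\ln T\rangle}{2L},\qquad \Lambda(s)=-\lim_{L\to\infty}\frac{\ln\langle T^{s/2}\rangle}{L}\tag{5}$$

*exist for $0\le s\le1$, and $0<\xi<\infty$. For $z=\lfloor xL\rfloor$ with $0<x<1$, and for every real $q\ge1$,*

$$\langle I(z)^q\rangle=\exp\Big[-L\Phi(x)+\frac{2(q-1)}{\xi}\min(z,L-z)+o(L)\Big],\tag{6}$$

*where*

$$\Phi(x)=\max_{0\le s\le1}\Big[x\Lambda(s)-(1-x)\frac{s}{\xi}\Big].\tag{7}$$

*The rate $\Phi(x)$ is zero for $x\le1/2$ and strictly positive for $x>1/2$.*

The intensity inside the slab is thus determined by the statistics of transmission, which can be measured outside. Reflection symmetry also gives $\langle I(z)\rangle+\langle I(L+1-z)\rangle=-{\rm Im}\langle G(o,o)\rangle$. In the first half of the slab, $\langle I(z)\rangle$ therefore equals $\pi$ times the average local density of states, up to an exponentially small correction. This plateau is built by rare resonances: by Eq. (6), the relative standard deviation of intensity grows along it as $e^{z/\xi+o(L)}$.

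To see where Eq. (7) comes from, integrate Eq. (4) over $V_o$. A resonance contributes an amount proportional to $\Gamma_1/(\Gamma_1+\Gamma_2)$. In the second half of the slab the average is dominated by modes that couple to the distant entrance as strongly as to the nearby exit. For this, either the entrance side must be unusually transparent or the exit side unusually opaque.

A weakly disordered wire uses both possibilities. Its log-normal statistics correspond to $\Lambda(s)=(s-s^2/2)/\xi$, and the maximum of $x\Lambda(s)+(1-x)\Lambda(-s)$ is exactly $\Phi_{\rm SUSY}$. In 3D the second possibility is absent. For $1/2\le x<1$, any $\epsilon>0$ and *any* $\beta>0$, we prove that

$${\rm Prob}\big[\Gamma_2<e^{-2(L-z)/\xi-\epsilon L}\big]\le e^{-\beta L}\tag{8}$$

when $L$ is large enough. This is why $-s/\xi$ replaces $\Lambda(-s)$ in Eq. (7).

We can now test the local diffusion theories. The function $\Phi$ is convex, and $\Phi(1)=\max_s\Lambda(s)$ is the decay rate of $\langle T\rangle$. Convexity and the restriction $s\le1$ in Eq. (7) give

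$$x\Phi(1)-\frac{1-x}{\xi}\le\Phi(x)\le(2x-1)\Phi(1),\qquad \tfrac12\le x\le1.\tag{9}$$

The length $\xi$ of the SUSY theory is the one defined by Eq. (5) [4]. Inserting $\Phi_{\rm SUSY}$ in the first inequality gives $(4x-3)(x-1)\ge0$, which is false for $3/4<x<1$. Hence the SUSY profile is incorrect everywhere in the 3D localized phase. Expansion near $x=1$ shows that it remains incorrect if $\xi$ is replaced by any fitted length smaller than $3\xi/2$.

At strong disorder the rate can be evaluated. For $E=0$ and $W\to\infty$,

$$\Phi(x)=y-x\ln(1+y)+O(1),\qquad y=(2x-1)\ln W,\tag{10}$$

uniformly in $1/2\le x\le1$. Whatever the fitted length, the SUSY theory requires $\Phi(1)=4\Phi(3/4)$ and the SC theory requires $\Phi(1)=2\Phi(3/4)$. Equation (10) gives $\Phi(1)=2\Phi(3/4)+\frac12\ln\ln W+O(1)$, so both fail for large $W$. The leading term has the SC form, which reverses, in this limit, the ranking suggested by the fits of Ref. [7].

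In conclusion, we have obtained the exponential rates of the average intensity and of its higher moments at every relative depth of a localized 3D slab. They show that the profile known for waveguides does not carry over to three dimensions. The results concern a lattice model under incoherent illumination in the limit $L\to\infty$, and they are compatible with good fits to thin samples on a linear intensity scale. They do not determine the width of the step or the profile at a mobility edge, both of which require more than exponential accuracy.

---

## Supplemental Material

*We prove the theorem and Eqs. (8) and (10). After collecting elementary estimates, we construct the localization length and show how two slabs can be joined. We then estimate the probabilities of atypically transparent and atypically opaque slabs, deduce the moments of intensity, and evaluate the rates at strong disorder.*

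**Elementary estimates.** A *system* is a finite set of sites, some of which may carry the absorbing term $i$. Its Green's function is symmetric. We write $|u-v|$ for the maximum norm and $B_m(u)$ for the cube of radius $m$ around $u$. The Green's function with the sites $S$ removed is $G^{(S)}$, and $G(Y,X)$ is the block with rows in $Y$ and columns in $X$. Constants $C,c>0$ do not depend on $L$ or on the system, and $a\lesssim a'$ means $a\le L^Ca'$. Subscripts on brackets list the only sites averaged over.

Let $P$ be a polynomial of degree at most one in each of $m$ potentials, and let $\|P\|$ be the largest modulus of its coefficients. For $0<s<1$,

$$|P|\le C^m\|P\|,\qquad\langle|P|^{-s}\rangle\le C_s^m\|P\|^{-s}.\tag{S1}$$

The second bound follows by induction from $\langle|a+a'V|^{-s}\rangle\le C_s\max(|a|,|a'|)^{-s}$.

Suppose that a ratio $P/Q$ of two such polynomials is bounded by $a$ when all $m$ potentials are shifted by $-i$. Then $\|P\|\le C^ma\|Q\|$, and so $\langle|P/Q|^s\rangle\le C_s^ma^s$. The shift makes the sites absorbing, and the block of $G$ between absorbing sites has norm at most one. This *shift argument* gives the familiar bound [15]

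$$\langle|G(u,v)|^s\rangle_{u,v}\le C_s .\tag{S2}$$

The derivative $\partial\ln G(u,v)/\partial V_w$ is a difference of at most two terms of the form $1/(V_w-\zeta)$. Hence

$$\big\langle|G(u,w)G(w,v)/G(u,v)|^{1/2}\big\rangle_w\le C.\tag{S3}$$

Next, let the sites of $X$ be joined one by one to those of $Y$ by lattice paths that touch neither themselves nor each other. If the paths contain $m$ sites in all, then

$$\langle|\det G(Y,X)|^{-1/4}\rangle\le C^m,\tag{S4}$$

and it suffices to average over sites within two steps of the paths. To prove this, let $S$ be the wall formed by the neighbors of the paths. Write $\det G(Y,X)=P/Q$, where $Q$ is the determinant of $G^{-1}$ divided by the same determinant with $S$ removed. Both $P$ and $Q$ have degree at most one in each potential of $S$, and the leading coefficient of $Q$ is $\pm1$. Infinite potentials on $S$ isolate the paths. The leading coefficient of $P$ is therefore, up to a sign, the inverse product of the determinants of the isolated paths, whose modulus is at least $C^{-m}$. Thus $\langle|P|^{-1/2}\rangle\le C^m$. Also, $Q$ is the determinant of a Schur complement on $S$, and is at most $C^m$ when the neighbors of $S$ are absorbing. The shift argument gives $\langle|Q|^{1/2}\rangle\le C^m$, and the Cauchy–Schwarz inequality yields Eq. (S4).

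Let two systems, with Green's functions $G$ and $G'$, have the same wave equation on a finite set $D$. For $u\in D$ and $v\notin D$, Green's formula reads

$$G(u,v)=\sum\big[G'(u,w)G(w',v)-G'(u,w')G(w,v)\big],\tag{S5}$$

where the sum runs over bonds from $w\in D$ to $w'\notin D$. We also use the resolvent identity $G(u,v)=G_D(u,v)+\sum G_D(u,w)G(w',v)$, with $G_D(u,v)=0$ for $v\notin D$. If the system contains $B=B_m(u)$ without absorbing sites, this identity, (A) and Eq. (S2) give

$$\langle|G(u,v)-G_B(u,v)|^{1/4}\rangle_{B_{m+1}(u),\,v}\le Ce^{-cm}.\tag{S6}$$

By interpolation with Eq. (S2), the exponent $1/4$ can be replaced by any $s<1$. The Green's functions of growing cubes thus converge almost surely to a limit $G_\infty$, which inherits the averaged bounds above.

Finally, let $\psi$ obey the homogeneous wave equation at $u+e$, where $e$ is a unit lattice vector. Then $|\psi(w)|\ge|\psi(u)|/(|E|+W/2+6)$ at $w=u+e$ or at a neighbor $w\neq u$ of that site. This *cone property* [17] lets us advance in the direction $e$, losing a constant factor per step.

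Let $t_n$ be the largest $|G(u,v)|$ between the two faces of an open slab of thickness $n$ and width $R$. The cone property gives $C^{-n}\le t_n\le1$ and $\Gamma_{1,2}\ge C^{-L}$. Clearly $T$ equals $t_L^2$ up to powers of $L$.

**Localization length.** Put $d(u,v)=-\ln|G_\infty(u,v)|$. Equations (S2) and (S4) give $\langle d^2\rangle\le C(1+|u-v|)^2$, and Eq. (S3) gives

$$\langle d(u,v)\rangle\le\langle d(u,w)\rangle+\langle d(w,v)\rangle+C.$$

By subadditivity, $\gamma=\lim\langle d(0,me_z)\rangle/m$ exists and $\langle d(0,me_z)\rangle\ge\gamma m-C$. Equation (S6) shows that $\gamma>0$. If $v$ has third coordinate $m$, reflection in its layer gives $\langle d(0,2me_z)\rangle\le2\langle d(0,v)\rangle+C$. By cubic symmetry, $\langle d(0,v)\rangle\ge\gamma|v|-C$ for all $v$.

We now show that, for $|v|=m$,

$${\rm Prob}\big(|d(0,v)-\langle d(0,v)\rangle|>m^{0.9}\big)\le Ce^{-cm^{0.05}}.\tag{S7}$$

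Set $\kappa=m^{0.05}$, $h=m^{1/2}$ and $r=\lceil C_1h\rceil$ with a large constant $C_1$. Call a configuration good if, for all sites $u,w,w'$ of $B_{m^2}(0)$:

- $d(u,w)\ge c|u-w|-\kappa$;
- $d(u,w)\le\kappa$ when $u$ and $w$ coincide or are neighbors;
- $d(u,w')\le d(u,w)+d(w,w')+\kappa$;
- $|G_\infty(u,w)-G_{B_r(u)}(u,w)|\le e^{-2h}$.

By Eqs. (S2)–(S4) and (S6), a configuration is good except with probability $e^{-c\kappa}$. In a good configuration, $d$ changes by at most $2\kappa$ when an argument moves by one step.

Starting from $u_0=0$, define a chain as follows. Let $D$ be the set of sites $w\in B_{m^2}(0)$ with $d(u_j,w)\le h$. If $v\in D$, put $u_{j+1}=v$ and stop. Otherwise the largest term of Eq. (S5), with $G=G'=G_\infty$, provides a boundary site $u_{j+1}$ of $D$ such that

$$h-2\kappa\le d(u_j,u_{j+1})\le h,\qquad d(u_j,u_{j+1})+d(u_{j+1},v)\le d(u_j,v)+3\kappa .$$

The chain therefore ends after $k\le C\kappa m/h$ steps, each of length at most $Ch$.

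Divide the lattice into cells of side $r$, and mark the at most $Ck$ cells that meet the cubes $B_r(u_j)$. Take another good configuration, with distance $d'$, that differs from the first one in $\nu$ marked cells. A step whose cube is unchanged has $d'\le d+1$. On meeting a changed cell, jump to the end of the last step whose cube meets that cell. The jump costs at most $C\kappa h$, so

$$d'(0,v)\le d(0,v)+C\kappa k+C\kappa h\nu .$$

Talagrand's inequality [18] has the following consequence for independent coordinates. Suppose that each point of an event $\mathcal A$ has at most $k'$ marked coordinates and differs from every point of $\mathcal B$ in at least $\nu$ of them. Then ${\rm Prob}(\mathcal A)\,{\rm Prob}(\mathcal B)\le e^{-\nu^2/4k'}$. Here a gap of $m^{0.85}$ between $d$ and $d'$ requires $\nu\ge cm^{0.3}$, while $k'\le Cm^{0.55}$. Thus $d(0,v)$ lies within $m^{0.85}$ of its median except with probability $Ce^{-c\kappa}$. The bound on $\langle d^2\rangle$ then gives Eq. (S7).

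We next strengthen the upper bound on $|G|$. For every $\epsilon>0$ there is an $s>0$ such that

$$\langle|G(u,v)|^s\rangle\le Ce^{-s(\gamma-\epsilon)m}\tag{S8}$$

whenever the system contains $B_m(u)$ without absorbing sites and $|u-v|\ge m$. We use the iteration of Ref. [16]. Fix a radius $m_0$, and let $B=B_{m_0}(u)$ and $B^+=B_{m_0+1}(u)$. The resolvent identity gives

$$G(u,v)=\sum G_B(u,w)\,G(w',p)\,G^{(B^+)}(p',v),$$

$$G^{(B^+)}(p',v)=G(p',v)-\sum G^{(B^+)}(p',p_1')\,G(p_1,v).$$

The bonds $(w,w')$ leave $B$, and the bonds $(p,p')$ and $(p_1,p_1')$ leave $B^+$. In the first line, averaging over $V_{w'}$ and $V_p$ removes the middle factor, and the other two factors are independent. In the second line, average over $V_{p'}$ and $V_{p_1'}$ and use the Cauchy–Schwarz inequality. By Eq. (S1), this two-site average obeys $\langle|G(p_1,v)|^{2s}\rangle^{1/2}\le C\langle|G(p_1,v)|^s\rangle$. With $C$ independent of $s\le1/4$, we obtain

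$$\langle|G(u,v)|^s\rangle\le Cm_0^6\max_w\langle|G_B(u,w)|^s\rangle\max_{|u'-u|\le m_0+2}\langle|G(u',v)|^s\rangle .$$

The resolvent identity between $G_B$ and $G_\infty$, with Eqs. (S2) and (S7), shows that $|G_B(u,w)|\le e^{-(\gamma-\epsilon/2)m_0}$ except with probability $C\exp(-cm_0^{0.05})$. For large $m_0$ and $s=m_0^{-0.97}$, the factor in front of the last maximum is therefore below $e^{-s(\gamma-\epsilon)(m_0+2)}$. Iteration proves Eq. (S8).

Now apply Eq. (S5), with $G'=G$, across the middle of a slab of thickness $n\le L$. Equation (S8) and the Cauchy–Schwarz inequality give

$$\langle t_n^{s/2}\rangle\lesssim e^{-s(\gamma-\epsilon)n/2}.\tag{S9}$$

Conversely, let $\ell=\lfloor L^{0.1}\rfloor$. By Eqs. (S6) and (S7), with probability tending to one,

$$|G(u,u+\ell e_z)|\ge e^{-(\gamma+\epsilon)\ell}\tag{S10}$$

for all $u$ farther than $\ell^2$ from the faces. Join such links by Eq. (S3), losing a power of $L$ at each junction, and reach the faces by Eq. (S4). Together with Eq. (S9), this shows that $-n^{-1}\ln t_n\to\gamma$ in probability for $cL\le n\le L$. The variable is bounded, so the first limit in Eq. (5) exists and $1/\xi=\gamma$.

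**Joining two slabs.** Let $G'$ be the Green's function obtained by cutting a slab after layer $n$ and attaching leads there. Let $F$ consist of the layers $n+1$ and $n+2$. For $u$ before layer $n$ and $v$ beyond it,

$$\|G'(u,{\rm layer}\ n)\|\lesssim\|G(u,F)\|,\qquad |G(u,v)|\lesssim\|G'(u,{\rm layer}\ n)\|\,\big(1+\|G(F,v)\|\big).\tag{S11}$$

Both bounds follow from Eq. (S5) across the layers $n-1$ and $n$, with the two systems taken in either order. One uses the wave equation to pass between adjacent pairs of layers, and the bound $\|G'\|\le1$ on an absorbing layer. The term $1$ is needed only if $v$ is in layer $n+1$.

The same argument for two open slabs gives $t_n\lesssim t_{n+1}\lesssim t_n$. Applying Eq. (S11) on both sides of $F$ and averaging over $F$ gives, for $s<1$,

$$\langle t_{n+n'+2}^s\rangle\lesssim\langle t_n^s\rangle\langle t_{n'}^s\rangle .\tag{S12}$$

Equation (S11) also gives $\Gamma_1^{1/2}\lesssim t_n\|\psi(F)\|$ for $n\le z-3$. Here $\psi(w)$ is the sum of $G^{(o)}(w,o')$ over the neighbors $o'$ of $o$. By Eq. (S2),

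$$\langle\Gamma_1^{s/2}\rangle\lesssim\langle t_{z-3}^s\rangle .\tag{S13}$$

For bounds in the opposite direction, put $b=\lceil\ln^2L\rceil$ and $K=\ln^3L$. Separate two slabs, which have amplitudes $t$ and $t'$ when taken alone, by a buffer of $3b$ independent layers. Let $o$ be a site in the middle of the buffer. We claim that there is a constant $\eta>0$ such that, conditionally on $t$ and $t'$,

$$|\ln\Gamma_1-2\ln t|\le K,\qquad|\ln\Gamma_2-2\ln t'|\le K,\qquad|V_*|\le W/2-\eta\tag{S14}$$

with probability at least $L^{-7}$.

In the proof we discard events of conditional probability $O(L^{-10})$. They are controlled by Eqs. (S2)–(S4) and (S6), averaged over buffer sites only. The bound $\Gamma_1\lesssim t^2$ follows as above.

Let $G_1$ be the Green's function of the first slab together with the first $b$ buffer layers, with leads on the entrance face only. Choose $u$ on that face, and $p$ in the third or fourth buffer layer, to maximize $|G_1(u,p)|$, breaking ties at random. Equation (S11) and the wave equation give $t\lesssim|G_1(u,p)|$. Moreover,

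$$G(u,p)-G_1(u,p)=\sum_wG_1(u,w)\,G(w+e_z,p),$$

where $w$ runs over buffer layer $b$. The first factor is $\lesssim t$ by Eq. (S11), and the second is at most $e^{-cb}$ by Eq. (S6). Hence $t\lesssim|G(u,p)|$.

If $p$ has the same transverse position as $o$, Eq. (S4) gives $|G(p,o)|\ge e^{-Cb}$. Equation (S3) and $|G(o,o)|\lesssim1$ then give $\Gamma_1\ge t^2e^{-Cb}$. The same argument applies on the other side, with a site $p'$.

Finally, by Eqs. (S4) and (S6), $V_*$ differs by $o(1)$ from its value in the isolated cube $B_{b/3}(o)$. By (B), the modulus of that value is at most $W/2-2\eta$ with probability at least $c$, if $\eta$ is small. This event, $p$ and $p'$ depend on disjoint sets of potentials. Given $t$ and $t'$, the transverse positions of $p$ and $p'$ are uniform, by translation invariance. All three requirements thus hold with probability at least $cR^{-4}\ge cL^{-6}$, which proves the claim.

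The event (S14) does not depend on $V_o$, whereas

$$G(u,v)=G^{(o)}(u,v)+\frac{\psi(u)\psi(v)}{V_*-V_o+i\Gamma}.$$

For $0<\Delta\le\eta$, consider the two intervals $\pm(V_o-V_*)\in[\Delta/2,\Delta]$. Values of $G(u,v)$ taken in different intervals differ by at least $|\psi(u)\psi(v)|\Delta/(\Delta^2+\Gamma^2)$. So $|G(u,v)|$ is at least half of this throughout one of the intervals. This gives two rules for the amplitude $t_{\rm tot}$ of the joined slab.

(i) With $\Delta=\eta$: $t_{\rm tot}\ge tt'e^{-CK}$ with conditional probability at least $e^{-CK}$.

(ii) If $t,t'\in(e^{-j-1},e^{-j}]$, with $\Delta=\eta e^{-2j}$: $t_{\rm tot}\ge e^{-CK}$ with conditional probability at least $e^{-2j-CK}$.

Rule (ii) is resonant tunneling through a central state [19,20].

**Atypically transparent slabs.** Fix $0<s<1$. Rule (i), Eq. (S12) and $t_n\lesssim t_{n+1}\lesssim t_n$ give

$$\big|\ln\langle t_{n+n'}^s\rangle-\ln\langle t_n^s\rangle-\ln\langle t_{n'}^s\rangle\big|\le CK.\tag{S15}$$

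To remove the dependence on $R$, let $a_n$ be the largest value of $\langle|G_\infty(0,v)|^s\rangle$ over the layers $n+1$, $n+2$ and $n+3$. Embed $n\le\sqrt L$ layers in the middle of a slab of thickness $L$, and apply Eq. (S11) at both of their ends. Equation (S6) lets us replace $G$ by $G_\infty$ with an error $e^{-cL}\ll C^{-n}$. We obtain $a_n\lesssim\langle t_n^s\rangle\lesssim a_n$.

With $L=(n+n')^2$, Eq. (S15) shows that $\ln a_n$ is additive up to an error $O(\ln^3(n+n'))$. Such errors are small enough for $n^{-1}\ln a_n$ to converge [21]. Call the limit $-\Lambda(s)$. Using Eq. (S15) again, with pieces of thickness of order $L^{1/3}$, we find

$$\langle t_n^s\rangle=e^{-n\Lambda(s)+o(n)},\qquad L^{1/3}\le n\le L.\tag{S16}$$

Since $C^{-n}\le t_n\le1$, the functions $n^{-1}\ln\langle t_n^s\rangle$ are uniformly Lipschitz in $s$. Equation (S16) therefore holds uniformly on $0\le s\le1$. This proves the second limit in Eq. (5).

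Define the convex function

$$J(\alpha)=\max_{0\le s\le1}[\Lambda(s)-s\alpha].$$

Jensen's inequality gives $\Lambda(s)\le\gamma s$, so $J(\alpha)=0$ for $\alpha\ge\gamma$. Equation (S9) gives $J(\alpha)>0$ for $\alpha<\gamma$. Hence $J$ is strictly decreasing on $[0,\gamma]$. We claim that, for $\alpha\ge0$ and $cL\le z\le L$,

$${\rm Prob}\big[t_z\ge e^{-\alpha z-o(L)}\big]\ge e^{-zJ(\alpha)-o(L)}.\tag{S17}$$

Take $n=\lceil L^{1/3}\rceil$. Call a slab of thickness $n$ of type $j$ if $e^{-j-1}<t_n\le e^{-j}$, and let $p_j$ be the probability of this. There are at most $Cn$ types, so $n\Lambda(s)=\min_j(sj-\ln p_j)+o(n)$. The minimax theorem provides weights $\lambda_j\ge0$ of unit sum such that

$$-\sum_j\lambda_j\ln p_j+\max(\bar\jmath-\alpha n,0)\le nJ(\alpha)+o(n),\qquad\bar\jmath=\sum_j\lambda_jj .$$

Choose $\theta\in[0,1]$ with $\theta\bar\jmath=\max(\bar\jmath-\alpha n,0)$, and put $\mathcal N=\lfloor z/(2n+6b)\rfloor$. For each $j$, take $\lfloor\theta\lambda_j\mathcal N\rfloor$ pairs of slabs of type $j$ joined by rule (ii), and $\lfloor(1-\theta)\lambda_j\mathcal N\rfloor$ such pairs joined by rule (i). Join all the pairs by rule (i), and add the remaining $O(n^2)$ layers without any condition. The result has

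$$-\ln t_z\le2\mathcal N(1-\theta)\bar\jmath+o(L)\le\alpha z+o(L).$$

The logarithm of its probability is at least $2\mathcal N(\sum_j\lambda_j\ln p_j-\theta\bar\jmath)-o(L)$. This proves Eq. (S17). The case $\alpha=0$, with $t_L^2\le t_L^s$, shows that $\langle T\rangle$ decays at the rate $J(0)=\Phi(1)$.

**Atypically opaque slabs.** We now prove Eq. (8). The plan is to show that many channels toward the exit stay open, and then that $\psi$ cannot avoid them all. Fix $\beta$ and $\epsilon<\gamma/20$. We discard a bounded number of events of probability at most $e^{-\beta L}$. In particular, Eq. (S2) allows us to assume $\|G\|\le e^{3\beta L}$.

Put $n=L-z$, $\ell=\lfloor L^{0.1}\rfloor$ and $r=\lfloor L^{0.9}\rfloor$. Draw lines parallel to the $z$ axis on a square grid of spacing $2\ell$, within a transverse distance $r/4$ of $o$. Their number $N$ is of order $L^{1.6}$. On each line take sites with spacing $\ell$, starting at depth $z+r$ and not going beyond depth $L-r$. Let $S$ be the set of all these sites, $X$ the first sites of the lines, and $Y$ the last ones. Write $u^+=u+\ell e_z$.

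*Typical value of the determinant.* For any two sites of $S$, the cube centered at the less deep one and reaching the other fits between the faces, because $x\ge1/2$. By Eqs. (S2), (S4), (S8) and (S10), with probability tending to one,

$$L^{-C}\le|G(u,u)|\le L^C,\qquad|G(u,v)|\le e^{-(\gamma-\epsilon)|u-v|},\qquad|G(u^+,u)|\ge e^{-(\gamma+\epsilon)\ell}$$

for all distinct $u,v\in S$. Expand $M=G(S,S)^{-1}$ in the off-diagonal part of $G(S,S)$. With $g=\gamma-2\epsilon$, this gives

$$|M(u,u)|\lesssim1,\qquad|M(u,v)|\le e^{-g|u-v|},\qquad|M(u^+,u)|\ge e^{-(\gamma+2\epsilon)\ell}.$$

The potentials of $S$ enter $M$ only through the terms $-V_u$ on its diagonal. By Jacobi's identity,

$$\det G(Y,X)=\pm P/\det M,\qquad P=\det[M(u^+,v)]_{u,v\in S\setminus Y}.$$

Evaluate $P$ at the complex potentials, of modulus $\lesssim1$, for which all $M(u,u)$ vanish. Multiply the entry $(u,v)$ by $e^{g(z_u-z_v)/2}$, where $z_u$ is the depth of $u$. This changes neither the determinant nor the diagonal. Every off-diagonal entry is now at most $e^{-3g\ell/2}$:

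- the entry with $v=u^+$ is zero;
- the entry with $v=u^{++}$ is at most $e^{-2g\ell}$;
- all others have $|u^+-v|\ge2\ell$ and $z_u-z_v\le|u^+-v|-\ell$.

Since $3g/2>\gamma+2\epsilon$, the diagonal dominates, and $|P|\ge\frac12e^{-(\gamma+2\epsilon)nN}$ at this point. Hence $\|P\|\ge L^{-C|S|}e^{-(\gamma+2\epsilon)nN}$. Now use Eq. (S1), the bound $|\det M|\le L^{C|S|}$ and $|S|\ln L=o(nN)$. With probability tending to one,

$$f\equiv\ln|\det G(Y,X)|\ge-(\gamma+3\epsilon)nN.$$

*Concentration of the determinant.* As a function of any one potential $V_w$, $\det G(Y,X)$ is a ratio of two affine functions, however large $N$ is. Equation (S1) thus gives $\langle\exp(|f-\langle f\rangle_w|/4)\rangle_w\le C$. Reveal the $LR^2$ potentials one at a time. By Jensen's inequality, the increments of the conditional mean of $f$ obey the same bound. Therefore

$$\langle e^{\lambda(f-\langle f\rangle)}\rangle\le e^{C\lambda^2LR^2},\qquad|\lambda|\le1/8 .$$

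A related estimate for Dirichlet determinants appears in Ref. [22]. Since $nN$ is of order $L^{2.6}$ and $LR^2\le L^4$, a deviation of $\epsilon nN/2$ from the mean has probability at most $2e^{-cL^{1.2}}$. We may thus assume $f\ge-(\gamma+4\epsilon)nN$.

For any fixed $k$ and large $L$, it follows that more than $k$ singular values of $G(Y,X)$ exceed $e^{-(\gamma+5\epsilon)n}$. Otherwise $f\le3k\beta L-(N-k)(\gamma+5\epsilon)n$, which is a contradiction.

*Coupling of $\psi$ to the channels.* Fix $\sigma>0$, a set $Y'$ and a set $U$ of $k$ sites, neither containing $o$. Consider the event that:

- $|\psi|\ge e^{-\epsilon L}$ on $U$;
- all $k$ singular values of $G^{(o)}(Y',U)$ are at least $\sigma e^{-\epsilon L}$;
- $\|\psi(Y')\|\le\sigma e^{-3\epsilon L}$.

Two configurations $V$ and $V'$ of this event that differ only on $U$ satisfy $\psi'-\psi=G^{(o)}(V'-V)\psi'$. Restricting this identity to $Y'$ gives $\|V'-V\|\le2e^{-\epsilon L}$. The event therefore has probability at most $(Ce^{-\epsilon L})^k$. With a fixed $k>2\beta/\epsilon$, we can discard it for all $U$ and for any polynomial number of sets $Y'$.

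The matrices $G$ and $G^{(o)}$ differ by rank one. Moreover, a matrix with $N'$ columns and $k$ singular values at least $\sigma$ has $k$ columns whose smallest singular value is at least $\sigma N'^{-k/2}$. This follows from the Cauchy–Binet formula applied to its leading right singular vectors. We obtain the following rule.

(C) If $|\psi|\ge e^{-\epsilon L}$ on a set $X'$ not containing $o$, and $G(Y',X')$ has $k+1$ singular values at least $\sigma$, then $\|\psi(Y')\|\ge\sigma e^{-3\epsilon L}$.

*Size of $\psi$ on $X$.* Let $k'$ be a large fixed integer. Start from $\psi(o)=1$ and apply the cone property in a transverse direction. This produces a set $X'$ of $k'$ sites within a distance $Ck'$ of $o$, on which $|\psi|\ge C^{-k'}$. We can choose them so that their coordinates in that direction differ from each other, and from that of $o$, by at least 10.

Any set $Y'$ of $k'$ sites of $X$ can be joined to $X'$ by non-touching paths of total length $O(r)$. Indeed, each path can make its horizontal moves in layers of its own, going around the vertical parts of the others. There are polynomially many possible pairs $(X',Y')$, and $r=o(L)$. By Eq. (S4) we may assume $|\det G(Y',X')|\ge e^{-5\beta L}$ for all of them.

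Let $k$ be the integer of rule (C) with $\epsilon$ replaced by $\epsilon/5$. Choose $k'$ so that $(k'-k)\epsilon/5>(3k+5)\beta$. Then $G(Y',X')$ must have $k+1$ singular values at least $e^{-\epsilon L/5}$. Rule (C) gives $\|\psi(Y')\|\ge e^{-4\epsilon L/5}$ for every $Y'$. Consequently, $|\psi|\ge e^{-\epsilon L}$ on all of $X$ except for fewer than $k'$ sites.

*End of the proof.* Removing these exceptional columns from $G(Y,X)$ lowers the number of singular values above $e^{-(\gamma+5\epsilon)n}$ by less than $k'$. That number exceeds any fixed integer, so rule (C) applies again and gives

$$\|\psi(Y)\|\ge e^{-(\gamma+5\epsilon)n-3\epsilon L}.$$

The cone property carries this bound to the exit face at a cost $e^{O(r)}$. Since $\epsilon$ and $\beta$ are arbitrary, Eq. (8) follows. By reflection, it also holds for $\Gamma_1$ when $x\le1/2$, with $z$ in place of $L-z$.

**Moments of intensity.** Put $z_*=\min(z,L-z)$ and $\alpha=\gamma(1-x)/x$. Then $\Phi(x)=xJ(\alpha)$, which vanishes for $x\le1/2$ and is positive for $x>1/2$.

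Integrating Eq. (4) over $V_o$ gives $\langle I\rangle\le(\pi/W)\langle\Gamma_1/\Gamma\rangle$. This is the required upper bound for $x\le1/2$. For $x>1/2$, use $\Gamma_1/\Gamma\le\min[1,(\Gamma_1/\Gamma_2)^{s/2}]$ with $s<1$. Equations (8), (S13) and (S16) give

$$\langle I\rangle\le e^{-z\Lambda(s)+s\gamma(L-z)+\epsilon L+o(L)}+Ce^{-\beta L}.$$

Optimizing over $s$ yields $\langle I\rangle\le e^{-L\Phi(x)+o(L)}$. For higher moments, note that $I\le1/\Gamma\le C^L$. Equation (8) or its mirror image gives

$$\langle I^q\rangle\le e^{(q-1)(2\gamma z_*+\epsilon L)}\langle I\rangle+C^{qL}e^{-\beta L}.$$

As $\epsilon$ and $\beta$ are arbitrary, this is the upper bound in Eq. (6).

For the lower bound, regard the $3b$ layers around $o$ as a buffer between two independent slabs. Require the second slab to be typical, $t'=e^{-\gamma(L-z)+o(L)}$, and the first to have $|\ln t+\gamma z_*|\le2\epsilon L$.

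For $x\le1/2$, the latter condition is typical too. For $x>1/2$, it has probability at least $e^{-zJ(\alpha)-o(L)}$ by Eq. (S17). Indeed, by Markov's inequality and Eq. (S16), larger amplitudes $t>e^{-(\alpha-\epsilon)z}$ have probability at most $e^{-zJ(\alpha-\epsilon)+o(L)}$. This is negligible because $J$ is strictly decreasing.

By Eq. (S14), with probability at least $e^{-L\Phi(x)-o(L)}$, both $\Gamma_1$ and $\Gamma$ equal $e^{-2\gamma z_*+O(\epsilon L)}$ and $|V_*|\le W/2-\eta$. The further event $|V_o-V_*|\le\Gamma$ has conditional probability $2\Gamma/W$, and on it $I\ge\Gamma_1/2\Gamma^2$. Hence

$$\langle I^q\rangle\ge\exp\big[-L\Phi(x)+2(q-1)\gamma z_*-O(\epsilon L)\big].$$

This completes the proof of the theorem.

**Strong disorder.** Let $E=0$. In this section the constants $C$ and $c$ are independent of $W$ and $s$.

For $u\ne v$ we have $G(u,v)=G(u,u)\sum_{u'}G^{(u)}(u',v)$, where $u'$ runs over the neighbors of $u$. Also $\langle|G(u,u)|^s\rangle_u\le(2/W)^s/(1-s)$. Each step of this expansion thus contributes a factor of at most $6(2/W)^s/(1-s)$ to the fractional moment [15]. Therefore

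$$\Lambda(s)\ge s\ln W+\ln(1-s)-\ln12 .\tag{S18}$$

For $s=1/2$ and $W>288$ the factor is below one, which proves (A). The same expansion then bounds every $\langle|G(u,v)|^{1/2}\rangle$ by $2\sqrt{2/W}$. In the infinite medium, $-V_*$ is a sum of 36 entries of $G^{(o)}$, so ${\rm Prob}(|V_*|\ge W/2)\le144/W$. This proves (B). The cone property and $\gamma\ge2\Lambda(1/2)$ give $\gamma=\ln W+O(1)$.

For a bound opposite to Eq. (S18), take a straight path across the slab from $u$ to $v$. Let $\langle\cdots\rangle'$ be the average in which the potentials on the path are restricted to $|V|\ge3$ and reweighted by $|V|^{-s}/Z$, where

$$Z=\frac2W\int_3^{W/2}V^{-s}dV\ge\frac{c\,W^{-s}}{\max(1-s,1/\ln W)}.$$

Jensen's inequality gives

$$\ln\langle|G(u,v)|^s\rangle\ge L\ln Z+s\Big\langle\ln|G(u,v)|+\sum_{w\in{\rm path}}\ln|V_w|\Big\rangle'.\tag{S19}$$

Write $G(u,v)=P/Q$ as in the proof of Eq. (S4), with a wall of $4L$ sites. The leading coefficient of $P$ has modulus at least $\prod_w(2|V_w|)^{-1}$. Since $\langle\ln|V-\zeta|\rangle\ge\ln(W/2e)$ for every complex $\zeta$,

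$$\langle\ln|P|\rangle'\ge4L\ln(W/2e)-\sum_{w\in{\rm path}}\langle\ln(2|V_w|)\rangle'.$$

Next, shift the potentials of the neighbors of the wall by $-i$, one at a time. Both determinants in $Q$ are proportional to factors $V-\zeta$ with ${\rm Im}\,\zeta\ge0$. A shift increases the logarithm of the modulus of such a factor by a positive function whose integral over $V$ is $\pi$. All probability densities are bounded by a constant, so each shift changes $\langle\ln|Q|\rangle'$ by $O(1)$. After all the shifts, $|Q|\le(W/2+C)^{4L}$.

The average in Eq. (S19) is therefore at least $-CL$, and

$$\Lambda(s)\le s\ln W+\ln\max(1-s,1/\ln W)+C.\tag{S20}$$

Insert Eq. (S18) in Eq. (7) and choose $1-s=1/(1+y)$. This gives $\Phi(x)\ge y-x\ln(1+y)-C$. For the opposite bound, use Eq. (S20) and put $\tau=\max(1-s,1/\ln W)$. Then $sy\le y-\tau y+1$ and $x\ln\tau\le\tau(1+y)-x\ln(1+y)$. Adding these gives $\Phi(x)\le y-x\ln(1+y)+C$, which proves Eq. (10).

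---

### References

[1] H. Hu, A. Strybulevych, J. H. Page, S. E. Skipetrov, and B. A. van Tiggelen, Nat. Phys. **4**, 945 (2008).

[2] A. Goïcoechea, A. Yamilov, C. Ferise, S. E. Skipetrov, H. Cao, and M. Davy, arXiv:2606.04897.

[3] B. A. van Tiggelen, A. Lagendijk, and D. S. Wiersma, Phys. Rev. Lett. **84**, 4333 (2000).

[4] C.-S. Tian, S.-K. Cheung, and Z.-Q. Zhang, Phys. Rev. Lett. **105**, 263905 (2010). Their localization length is $\xi/2$ in the convention used here and in Ref. [7].

[5] Yu. L. Gazaryan, Sov. Phys. JETP **29**, 996 (1969).

[6] B. A. van Tiggelen, S. E. Skipetrov, and J. H. Page, arXiv:1609.01556.

[7] S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. **123**, 233903 (2019); arXiv:1907.05299.

[8] W. De Roeck, A. Dhar, F. Huveneers, and M. Schütz, J. Stat. Phys. **167**, 1143 (2017).

[9] M. J. Gullans and D. A. Huse, Phys. Rev. Lett. **123**, 110601 (2019).

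[10] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Mathematics Vol. 1180 (Springer, 1986).

[11] Y. Chow and Y. Zhang, Ann. Appl. Probab. **13**, 1601 (2003).

[12] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

[13] S. Sodin, arXiv:1301.7040.

[14] F. Wegner, Z. Phys. B **44**, 9 (1981).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[17] L. Li and L. Zhang, Duke Math. J. **171**, 327 (2022).

[18] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995), Theorem 4.1.1.

[19] I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50**, 499 (1979).

[20] M. Ya. Azbel, Phys. Rev. B **28**, 4106 (1983).

[21] N. G. de Bruijn and P. Erdős, Indag. Math. **14**, 152 (1952). A sequence that is subadditive up to an increasing error $\varphi(n+n')$ with $\sum_n\varphi(n)/n^2<\infty$ has a limiting slope.

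[22] I. Binder, M. Goldstein, and M. Voda, arXiv:1408.0538.
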